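\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Ao}{\mathbb A^1}
\newcommand{\gm}{\mathbb G_m}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\sC}{\mathscr C}
\newcommand{\sL}{\mathscr L}
\newcommand{\sN}{\mathscr N}
\newcommand{\sO}{\mathscr O}
\newcommand{\pre}{^{\mathrm{pre}}}
\newcommand{\lggd}{_{g,\gamma,\mathbf d}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\en}{en}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\spec}{Spec}

\begin{document}

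\title[Mixed-Spin-P fields with arbitrary targets]{Mixed-Spin-P fields with arbitrary targets: properness and projectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the projective DM stacks with R-charge for which the fields without base points and with finite automorphism groups have proper moduli, and we prove that these moduli are then projective. In particular, the degeneracy loci of quintic Mixed-Spin-P fields are projective. The theory extends unchanged to a complete intersection of degrees $2\le d_1\le\cdots\le d_r$ if and only if $d_r<2d_1$.
\end{abstract}

\maketitle

\section{Introduction}

The higher genus Gromov-Witten theory of the quintic threefold is a central topic of Mirror Symmetry. Much of what is known about it comes from the Mixed-Spin-P fields (MSP fields) of Chang, Li, Li and Liu \cite{CLLL}. These fields and their variant \cite{CGLL} led to proofs of the BCOV Feynman rule \cite{CGL} and of the conifold gap \cite{CGYZ}. The applications rest on \cite[Theorem 1.1]{CLLL}: stable MSP fields form a separated DM stack $\cW\lggd$, locally of finite type, whose virtual cycle is localized by a cosection to a proper substack $\cW^-\lggd$.

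An MSP field is a map to a master space, twisted by the log canonical bundle. It has no base points, and it is stable when its automorphism group is finite. For general targets, other definitions have been used. Fan, Jarvis and Ruan \cite{FJR} allow base points unless the target has a good lift. The most general result is due to Chang, Guo, Li, Li and Zhou \cite{CGLLZ}. For a GIT quotient without strictly semistable points, their $\Omega$-stable quasimaps form a separated DM stack of finite type, which is proper for suitable $\Omega$ when the quotient is projective. This recovers the theorem of \cite{CLLL}, but in general it admits base points, and the authors point out that finiteness of automorphisms can give a non-separated stack. Chen, Janda and Ruan \cite{CJR} avoid base points for hybrid targets by using log structures. Without log structures, limits may fail to exist \cite[\S4.4.6]{CJRS}.

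In this paper we characterize the targets for which the original definition gives proper moduli, and we strengthen properness to projectivity.

A \emph{target} is a proper DM stack $X$ with an action of $\gm$ (the R-charge), together with an equivariant closed embedding of its coarse moduli space
$$M\subset\PP^N,\qquad \lambda\cdot[x_0,\dots,x_N]=[\lambda^{c_0}x_0,\dots,\lambda^{c_N}x_N],\quad c_i\ge0.$$
We do not assume that $X$ is smooth or a GIT quotient. A \emph{field} is a representable map from a pointed twisted curve to $X$, twisted by $\omega=\omega^{\log}$. On the coarse curve it gives a line bundle $L$ and sections
$$f_i\in H^0(L\otimes\omega^{c_i}),\qquad 0\le i\le N,$$
without common zeros. Its degree is $\deg L$, and it is \emph{stable} if its automorphism group is finite. Let $\cF_{g,n}(X,d)$ be the stack of stable fields of genus $g$ and degree $d$ with $n$ markings.

Two notions enter the answer. The \emph{index} $\iota(X)$ is the least $\tau>0$ such that, for some non-fixed $x\in M$, the arc $z\mapsto z^{-\tau}\cdot x$ comes from a morphism $\spec\CC[[z]]\to X$. It is $\infty$ if all points are fixed. For smooth $X$, we have $\iota(X)>1$ if and only if all tangent weights at all fixed points are greater than $-1$.

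Next, a \emph{tree} is a stable field $T$ of genus zero with one marking, called its root. Its \emph{energy} is
$$\en(T)=\deg L-c^+(\text{root}),\qquad\text{where } c^+(p)=\max\{c_i\mid f_i(p)\ne0\}.$$
We call $X$ \emph{positive} if every tree has positive energy. We call the action \emph{semi-free} if the non-fixed points of $M$ have trivial stabilizers in $\gm$.

\begin{theo}\label{main}
For a target $X$, the following are equivalent:
\begin{enumerate}
\item $\cF_{g,n}(X,d)$ is proper for all $d$ and all $(g,n)\ne(0,0)$;
\item these stacks are proper and have projective coarse moduli spaces;
\item $\iota(X)>1$ and $X$ is positive.
\end{enumerate}
If the action is semi-free, they are equivalent to $\iota(X)>1$. If they hold and $\iota(X)>2$, then (2) also holds for $(g,n)=(0,0)$.
\end{theo}

Positivity cannot be dropped from (3), even for toric surfaces, and the bound $2$ is sharp (Examples \ref{ex-unb} and \ref{ex-00}). The index alone governs the existence of limits.

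\begin{theo}\label{val}
Let $X$ be a target.
\begin{enumerate}
\item Suppose $\iota(X)>1$. Then every $\cF_{g,n}(X,d)$ is a separated DM stack, locally of finite type. It satisfies the valuative criterion of properness if $(g,n)\neq(0,0)$ or $\iota(X)>2$.
\item Suppose $\iota(X)\le1$. For all $n\ge1$ and $g$ with $2g-2+n>0$, there is a family of stable fields on a smooth curve over $\CC((t))$ which, after any finite base change, has no limit as a field, stable or not.
\end{enumerate}
\end{theo}

Thus when $\iota(X)\le1$, no choice of stability condition can repair the theory. For targets with a superpotential we obtain the following extension of \cite[Theorem 1.1]{CLLL}.

\begin{theo}\label{vir}
Let $X$ be a smooth invariant open substack of a target $\bar X$ with $\iota(\bar X)>1$, and with $\iota(\bar X)>2$ if $(g,n)=(0,0)$. Let $W$ be a function of weight one on $X$ whose critical locus $Z$ is proper and positive. Let $Y_1,\dots,Y_n\subset W^{-1}(0)$ be smooth invariant closed substacks.

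Then the stable fields of genus $g$ and degree $d$ with values in $X$, whose $i$-th marking lies in $Y_i$, form a separated DM stack $\cW$, locally of finite type. It has a perfect obstruction theory and a cosection, whose degeneracy locus $\cW^-$ is proper with projective coarse moduli space. The localized virtual cycle lies in $A_*^{\mathbb T}(\cW^-)$ for any torus $\mathbb T$ that commutes with the R-charge and preserves $W$ and the $Y_i$.
\end{theo}

\begin{coro}\label{msp}
(1) For the quintic and all $(g,\gamma,\mathbf d)$, the coarse moduli space of $\cW\lggd$ is quasi-projective, and that of $\cW^-\lggd$ is projective.

(2) Consider the master space of a smooth complete intersection of degrees $2\le d_1\le\dots\le d_r$ in projective space. If $d_r<2d_1$, then Theorem \ref{vir} applies to it for all $(g,n)\ne(0,0)$. If $d_r\ge2d_1$, its critical locus carries families of fields without limit.
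\end{coro}

To our knowledge, projectivity is new even for the quintic. Among Calabi-Yau threefolds, (2) includes the types $(3,3)$, $(2,2,3)$ and $(2,2,2,2)$, and excludes $(2,4)$. The theorems also apply to products of quintic master spaces, where our stability is not an $\Omega$-stability (Example \ref{ex-prod}).

The main tool is an estimate for the rescaling of a field near a point (Lemma \ref{zoom}), which gives both the existence and the uniqueness of limits. For projectivity, we contract trees to base points as in \cite{PR,MOP}. We then treat the trees one degree at a time, as Musta\c{t}\u{a} and Musta\c{t}\u{a} \cite{MM} do for stable maps. The expression $\min_i(\ord f_i+c_i)$ that appears there is the one used to define $\Omega$-stability in \cite{CGLLZ}.

Section 2 sets up the moduli and constructs the virtual cycle. Section 3 proves Theorem \ref{val}. Sections 4 and 5 treat finite type and projectivity, and Section 6 treats master spaces. The ground field is $\CC$.

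\section{The moduli of fields}

In this section we reduce to the coarse space $M$, prove the rescaling estimate, and describe the unstable fields.

\subsection{Definition of fields}

Let $C$ be a pointed nodal curve. Its nodes and markings are \emph{special}, and its other points are \emph{ordinary}. Let $X_C\to C$ be the bundle with fiber $X$ associated with $\omega=\omega_C^{\log}$.

\begin{defi}
A field $\xi$ consists of a pointed balanced twisted curve $\Sigma\subset\sC$, with coarse curve $C$, and a representable $C$-morphism $u:\sC\to X_C$.
\end{defi}

These are the representable underlying R-maps of \cite{CJR}. They form a stack $\cF\pre(X)$. A section of $M_C\to C$ is called a \emph{coarse field}. It is given by data $(L,f_0,\dots,f_N)$ as above, so $\cF\pre(M)$ is an algebraic stack, locally of finite type. In a local frame $\eta$ of $\omega$, a coarse field is a map $u_\eta=[f_i/\eta^{c_i}]$ to $M$, and
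\begin{equation}\label{frame}
u_{\lambda^{-1}\eta}=\lambda\cdot u_\eta .
\end{equation}
At a special point the residue trivializes $\omega$, so a field has a value there.

\begin{lemm}\label{AV}
The morphism $\cF\pre(X)\to\cF\pre(M)$ is proper, quasi-finite and of DM type.
\end{lemm}

\begin{proof}
Given a coarse field on $C\to S$, the stack $C\times_{M_C}X_C$ has coarse space $C$. The lifts of the coarse field are the balanced twisted stable maps to this stack that lie over the identity map of $C$. The lemma now follows from \cite[Theorem 1.4.1]{AV}, which asserts the three properties for the morphism from twisted stable maps to stable maps into the coarse space.
\end{proof}

In particular, a field is stable if and only if its coarse field is. The stable fields form an open DM substack. A field is stable if and only if its restriction to each normalized component, marked at the special points, is stable.

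Let $D=\spec\CC[[t,z]]$. We use the following form of the purity lemma of \cite{AV}.

\begin{lemm}\label{purity}
Let $D\to M$ be a morphism. Any lift to $X$ over $(t\ne0)$ extends over $D$ after the base change $t\mapsto t^l$, where $l$ depends only on $X$.
\end{lemm}

\begin{proof}
We have $X\times_MD=[V/G]$, with $V$ finite over $D$ and $G$ a stabilizer group of $X$. The lift is a $G$-torsor over $(t\neq0)$ with a map to $V$. By Abhyankar's lemma, the torsor becomes trivial once $|G|$ divides $l$. The resulting section of $V$ extends because $D$ is normal.
\end{proof}

\subsection{The index}\label{index}

Let $x\in M$ be a non-fixed point, with stabilizer of order $k$. The normalization of the closure of $\{\lambda\cdot x\}$ is $\PP^1$, with coordinate $\alpha=\lambda^k$. Coarse fields with values in it are meromorphic $k$-differentials. The points $\alpha=0,\infty$ have distinct images in $M$.

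Let $B$ be the normalization of the reduced preimage of this orbit closure in $X$. It is a gerbe over an orbifold $\PP^1$ with no orbifold points other than $0$ and $\infty$. Let $e$ be the orbifold order at $\infty$. The arc $z^{-\tau}\cdot x$ is $\alpha=z^{-k\tau}$, and it lifts to $X$ if and only if $k\tau\in e\mathbb Z$. In that case it lifts over all of $\Ao$, since finite gerbes over $\Ao$ are neutral. Hence
$$\iota(X)=\min_x e/k .$$
The minimum exists because $k$ is bounded.

\begin{lemm}\label{smooth}
If $X$ is smooth, then $\iota(X)$ is the minimum of $1/|q|$ over the negative tangent weights $q\in\QQ$ at fixed points.
\end{lemm}

\begin{proof}
By \cite{AHR}, a fixed point has an \'etale chart that is equivariant for a finite cover of $\gm$. Choose formal coordinates $y_j$ of weights $q_j$ on it. The chart is quasi-finite over $M$. So a nonconstant arc $y(z)$ at the origin lies over an arc $z^{-\tau}\cdot x$ exactly when $\lambda^\tau\cdot y(\lambda z)=y(z)$. This means that $y_j=a_jz^{-\tau q_j}$, with $-\tau q_j$ a positive integer whenever $a_j\ne0$.
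\end{proof}

From now on we freely replace $t$ by a root of $t$.

\begin{lemm}\label{zoom}
Let $\gamma:D\to M$ be a morphism that lifts to $X$ over $(t\ne0)$. Let $a\ge0$ and $b>a/\iota(X)$ be rational numbers. Then $t^a\cdot\gamma(t,t^bz)$ extends to a morphism $D\to M$, which is constant on $(t=0)$.
\end{lemm}

\begin{proof}
Write $\gamma=[\sum_mf_{im}(t)z^m]_i$ with some $f_{i0}$ a unit, and let $v_{im}=\ord_tf_{im}\ge0$. For $s\ge0$, put
$$\mu(s)=\min_i(v_{i0}+c_is),\qquad
\beta(s)=\sup_{i,\ m\ge1}\max\Bigl\{0,\frac{\mu(s)-v_{im}-c_is}{m}\Bigr\}.$$
Divide the coordinates of $t^s\cdot\gamma(t,t^bz)$ by $t^{\mu(s)}$. The coefficient of $z^m$ in the $i$-th coordinate then has order
\begin{equation}\label{orders}
v_{im}+c_is+mb-\mu(s).
\end{equation}
So this map is a morphism when $b\ge\beta(s)$, and it is constant on $(t=0)$ when $b>\beta(s)$. It suffices to prove that $\beta(a)\le a/\iota(X)$.

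The function $\beta$ is Lipschitz, and $\beta(0)=0$. Where $\beta>0$, only finitely many $m$ matter locally, so $\beta$ is piecewise linear there. Take an open interval on which $\beta$ is positive and linear of slope $1/\tau>0$, and $\mu$ is linear of slope $c$. We must show that $\tau\ge\iota(X)$.

With $b=\beta(s)$, each function \eqref{orders} is linear and non-negative on the interval. It therefore vanishes identically or nowhere. If it vanishes, then $m=\tau(c-c_i)$. It vanishes for some pair with $m=0$ and for some pair with $m>0$. Hence, for rational $s$ in the interval, the morphism $t^s\cdot\gamma(t,t^{\beta(s)}z)$ restricts on $(t=0)$ to
$$[x_iz^{\tau(c-c_i)}]_i=z^{-\tau}\cdot x$$
with $x\in M$ not fixed. By Lemma \ref{purity} this arc lifts to $X$. Thus $\tau\ge\iota(X)$.
\end{proof}

\subsection{Unstable fields}

\begin{lemm}\label{cri}
Suppose $\iota(X)>1$, and $\iota(X)>2$ if $(g,n)=(0,0)$. A field is unstable if and only if there is a component $E$ with $\deg\omega|_E\le0$ on which some $f_i$ has no zero.
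\end{lemm}

\begin{proof}
We may assume that the curve is a smooth pointed curve $E$ with $\tau:=-\deg\omega\ge0$. If $\tau=0$, then $\omega$ is trivial, and both conditions say that the map $E\to M$ is constant. Otherwise $\tau\in\{1,2\}$ and $E=\PP^1$, with a coordinate $z$ such that all finite points are ordinary.

Suppose the field is unstable. For a suitable such $z$, it is invariant under all translations or under all scalings. In the first case $u_{dz}$ is constant, so any $f_i$ that is nonzero at $\infty$ has no zero. In the second case $u_{dz/z}$ is a constant $x$, and $u_{dz}=z^{-1}\cdot x$ by \eqref{frame}. As $\iota(X)>1$, the point $x$ is fixed, and we are in the first case.

Conversely, suppose $f_i$ has no zero. In the frame $dz$, the ratio $y_j=f_j/f_i$ is a polynomial of degree at most $\tau(c_i-c_j)$. Therefore
$$\gamma(t,z)=t^{-\tau}\cdot u_{dz}(z/t)=[t^{\tau(c_i-c_j)}y_j(z/t)]_j$$
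is a morphism on $D$, and it lifts to $X$ over $(t\neq0)$. By Lemma \ref{zoom} with $(a,b)=(\tau,1)$, the map $t^\tau\cdot\gamma(t,tz)=u_{dz}(z)$ is constant. So the field is invariant under translations.
\end{proof}

\subsection{Cosection localized virtual cycle}

We deduce Theorem \ref{vir} from Theorems \ref{main} and \ref{val}. The construction of the cycle is the standard one.

\begin{proof}[Proof of Theorem \ref{vir}]
The stack $\cW$ is locally closed in $\cF_{g,n}(\bar X,d)$, so it is separated.

Let $\sC$ be the universal twisted curve. In $X_\sC$, blow up $Y_i$ over each marking $\Sigma_i$, and delete the strict transforms of the fibers over the markings. The result $X'$ is smooth over $\sC$. Its sections are the sections of $X_\sC$ that send each $\Sigma_i$ into $Y_i$, so $\cW$ is open in its stack of sections. Its relative tangent bundle pulls back to
$$\cE=\ker\Bigl(u^*T_X\to\bigoplus_iu^*N_{Y_i/X}|_{\Sigma_i}\Bigr).$$
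As $W$ has weight one and vanishes on the $Y_i$, it defines a morphism from $X'$ to the total space of $\omega(-\Sigma)=\omega_\sC$. In this situation \cite{CJW}, following \cite{CL}, provides the perfect obstruction theory $R\pi_*\cE$ relative to the stack of twisted curves, and shows that
$$\sigma=R^1\pi_*(dW):R^1\pi_*\cE\longrightarrow R^1\pi_*\omega_\sC=\sO_\cW$$
factors through the absolute obstruction sheaf.

By Serre duality, $\sigma$ vanishes at a field exactly when $dW$ vanishes along it. So the reduced degeneracy locus $\cW^-$ is closed in $\cF_{g,n}(Z,d)$. Since $\iota(Z)\ge\iota(\bar X)$, Theorem \ref{main} applies to $Z$. All the data are $\mathbb T$-equivariant. We obtain the cycle by applying \cite{KL,CKL} to an invariant open neighborhood of $\cW^-$ of finite type.
\end{proof}

\section{The valuative criteria}

In this section we prove Theorem \ref{val}. Until \S\ref{small} we assume $\iota(X)>1$.

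\subsection{The conventions}

Let $R=\CC[[t]]$ and $K=\CC((t))$, and let $\xi$ be a field over $K$. By Lemma \ref{AV}, it is enough to prove existence and uniqueness of a stable extension of its coarse field. The same lemma shows that the central fiber of any extension of the coarse field lifts to $X$.

We may cut the curve along the nodes of its generic fiber and regard these as markings. Extensions of the pieces glue uniquely, because the gluing condition at a node is an equality of two sections of the separated scheme $M$. So we assume that the curve over $K$ is smooth.

A \emph{model} is a family of pointed nodal curves over $R$ extending this curve. It is a normal surface. It \emph{carries} $\xi$ if the coarse field extends over it. We use three standard facts, valid after base change.

\begin{enumerate}
\item[(M1)] Any two models are dominated by a third.
\item[(M2)] A model is formally toric at a special point. A toric modification there inserts a chain of rational curves, and $\omega$ pulls back to $\omega$.
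\item[(M3)] Suppose a morphism of models contracts a component $E$ to an ordinary point $p$. Let $z$ be a local equation at $p$ of a section that meets $E$ at an ordinary point. Then $z'=z/t^a$ is a coordinate on $E$ for some $a>0$, with pole at the node leading toward the uncontracted components.
\end{enumerate}
For (M3), note that on the minimal resolution $E$ is reached by blowing up smooth points of the central fiber, all lying on the section. In this situation \eqref{frame} gives
\begin{equation}\label{bubble}
u_{dz'}=t^a\cdot u_{dz}(t,t^az').
\end{equation}

\subsection{Existence of extensions}

\begin{prop}\label{exist}
Some model carries $\xi$.
\end{prop}

\begin{proof}
Let $p_1,\dots,p_m$ be the unmarked zeros of those $f_i$ that are not identically zero. Start from any model in which they specialize to distinct ordinary points.

Let $z$ be a local equation of the section $p_j$. The nonzero coordinates of $u_{dz}$ have the form $t^{a_i}z^{m_i}\cdot(\text{unit})$, with $\min m_i=0$. So $u_{dz}(t,t^bz)$ is a morphism on $D$ for a large integer $b$. Since $\iota(X)>1$, there is an integer $a$ with $a-b>a/\iota(X)$. Blow up $a$ times the point where $p_j$ meets the central fiber. By \eqref{bubble} and Lemma \ref{zoom}, the field is now regular along $p_j$. We do this for every $j$.

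At a special point, the nonzero coordinates of the field are monomials times units, so a toric modification makes the field regular. At all remaining points they are powers of $t$ times units, and the field is already regular.
\end{proof}

\subsection{Stabilization}

\begin{prop}
Suppose $\xi$ is stable, and $\iota(X)>2$ if $(g,n)=(0,0)$. Then some model carries $\xi$ with stable central fiber.
\end{prop}

\begin{proof}
Take a model carrying $\xi$ whose central fiber has the fewest components. Suppose this fiber is unstable, and let $E$ and $f_i$ be as in Lemma \ref{cri}.

If $E$ is the whole fiber, then $f_i$ has no zero on any nearby field. All nearby fields are then unstable by Lemma \ref{cri}, which contradicts the stability of $\xi$.

Otherwise $E$ is a smooth rational curve with at most two special points, and it can be contracted to a point $p$ of another model. The ratios $f_j/f_i$ are regular sections of $\omega^{c_j-c_i}$ on a punctured neighborhood of $p$. They extend by normality. So the new model carries $\xi$, contradicting minimality.
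\end{proof}

\subsection{Separatedness}

\begin{prop}
Let $C_1$ and $C_2$ be models carrying $\xi$. If the central fiber of $C_1$ is stable, then $C_2$ dominates $C_1$.
\end{prop}

\begin{proof}
Let $C_3$ dominate both. We factor $C_3\to C_2$ as $C_3\to C_2'\to C_2$. Here the first morphism contracts unmarked trees of rational curves to ordinary points, and the second contracts chains to special points. By (M2), $C_2'$ carries $\xi$. We must show that no component contracted in $C_2$ survives in $C_1$.

Suppose a component of one of the trees survives. Choose one, $E$, such that no component farther from the root survives. With $z'$ as in (M3), all finite points of $E$ are ordinary in $C_1$. Since $a>a/\iota(X)$, Lemma \ref{zoom} and \eqref{bubble} show that $u_{dz'}$ is constant on $E$. So the field on $E$ is invariant under translations, contradicting stability.

Now suppose a component $E$ of one of the chains survives. As no tree survives, its only possible special points in $C_1$ are its two ends $z=0,\infty$ in the chain. Both the field and $\omega$ on $C_2'$ are pulled back from $C_2$, so $u_{dz/z}$ is constant on $E$. So the field on $E$ is invariant under scalings, again a contradiction.
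\end{proof}

Two stable extensions therefore dominate each other. This proves Theorem \ref{val}(1).

\subsection{Targets of index at most one}\label{small}

\begin{proof}[Proof of Theorem \ref{val}(2)]
By \S\ref{index}, there are an orbit with $e\le k$ and a lift $\ell:\Ao\to X$ of $\alpha=z^{-e}$. Choose a smooth pointed curve $(C,\Sigma)$ of type $(g,n)$ such that $\omega$ has a frame $\eta$ on $C-\Sigma$. For $g\ge2$, a hyperelliptic curve with a marked Weierstrass point will do. Choose a regular function $z$ on $C-\Sigma$ with a simple zero $p$. Put $u_\eta=\ell\circ z$. Since $X$ is proper, this extends to a field $\xi$ after adding stack structure along $\Sigma$.

The family $t\cdot\xi$ is given by the differential $t^kz^{-e}\eta^k$. Suppose a model carries it. The model dominates the constant one, because $(C,\Sigma)$ is stable. By (M2) we may assume that the section $p$ meets the central fiber at an ordinary point of a component $E$. By (M3), $z'=z/t^a$ is a local coordinate on $E$ for some $a\ge0$. The differential equals
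$$t^{k+a(k-e)}\,z'^{-e}(dz')^k\cdot(\text{unit}).$$
The exponent of $t$ is positive, so $E$ is mapped to the fixed point $\alpha=0$. But the section $p$ is mapped to the different fixed point $\alpha=\infty$. This is a contradiction.
\end{proof}

\section{Finite presentation of the moduli}

In this section we assume $\iota(X)>1$, and we show that finite type is equivalent to positivity. A \emph{tree in $C$} is a connected unmarked subcurve of genus zero that meets the rest of $C$ in one node. A stable field restricts to a tree on it, rooted at that node. For $(g,n)\ne(0,0)$, the \emph{core} of $C$ is what remains after all trees are removed.

\subsection{Positivity and finite type}

\begin{prop}\label{bounded}
If $X$ is positive, every $\cF_{g,n}(X,d)$ is of finite type.
\end{prop}

\begin{proof}
Let $c=\max c_i$. For a component $E$ of a stable field, let $c_E$ be the least $c_i$ with $f_i|_E\not\equiv0$. Then
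\begin{equation}\label{lower}
\deg L|_E\ge-c_E\deg\omega|_E .
\end{equation}
By positivity, a tree attached to $E$ has degree at least $c_E+1$.

Let $G_0$ be the core, or any one component if $(g,n)=(0,0)$. Let $G$ be the union of $G_0$ with the chain of components leading from $G_0$ to a leaf. The rest of $C$ consists of trees, say $m$ of them. Let $\omega_G$ be the log canonical bundle of $G$ with the original markings. Adding the inequalities above gives
$$d\ge m-\sum_{E\subset G}c_E\deg\omega_G|_E\ge m-c(2g+n),$$
because the negative degrees of $\omega_G$ add up to at least $-2$. So at most $m_0=d+c(2g+n)$ branches leave any path from $G_0$ to a leaf.

A walk that starts from $G_0$ and chooses uniformly among the outgoing branches thus reaches each leaf with probability at least $2^{-m_0}$. Hence there are at most $2^{m_0}$ leaves, and $\sum_E\bigl|\deg\omega|_E\bigr|$ is bounded. By stability, components with $\deg\omega|_E=0$ have $\deg L|_E\ge1$. Together with \eqref{lower}, this bounds the number of components and the multidegree of $L$. The coarse fields therefore lie in a stack of finite type, and Lemma \ref{AV} finishes the proof.
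\end{proof}

\begin{prop}\label{unbounded}
If $X$ is not positive, some $\cF_{0,1}(X,d)$ is not of finite type.
\end{prop}

\begin{proof}
Let $T$ be a tree of energy $-e_0\le0$. We replace $T$ by the stable limit of $t^{-1}\cdot T$, which has the same energy. The value at the root is now a fixed point $x$, whose nonzero coordinates have a common weight $c$.

Attach $m\ge2$ copies of $T$ to a line that is mapped to $x$ and marked at $\infty$. This coarse field lifts to $X$. Indeed, $\omega$ is trivial over $\Ao$, and the fundamental group of the punctured affine line is free. So we can map to the residual gerbe of $x$ with the monodromies needed to glue the $m$ nodes \cite{AGV}, and then extend over $\infty$. We obtain a tree of degree
$$m(c-e_0)-c(m-1)=c-me_0 .$$
If $e_0=0$ we are done.

Suppose $e_0>0$. Some component $E$ of $T$ carries nonzero sections $f_i$ of different weights, since otherwise $\en(T)$ would be the degree of a map to $M$. Let $w>0$ be the difference of the extreme weights on $E$. Let $h$ be a rational function on $E$ that equals $1$ at the special points, and replace $u|_E$ by $h^l\cdot u|_E$, with $l$ as in Lemma \ref{purity}.

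The map $(\lambda,p)\mapsto\lambda\cdot u(p)$ is regular on $\PP^1\times E$ away from finitely many points. So if the zeros and poles of $h$ avoid a certain finite set, Lemma \ref{purity} shows that the result is again a field. Its degree is larger by $lw\deg h$, and it is stable when $\deg h$ is large. Take $m=jlw$, and modify one copy of $T$ with $\deg h=je_0$. As $j\to\infty$ we obtain trees of degree $c$ with arbitrarily many components.
\end{proof}

\subsection{Criteria for positivity}

\begin{prop}\label{pos}
The target $X$ is positive in each of the following cases:
\begin{enumerate}
\item the action is semi-free;
\item every irreducible tree has degree greater than $c_{\max}$, the largest weight of a coordinate that is nonzero at some point of $M$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (2), $L\otimes\omega^{c_{\max}}$ has positive degree on the leaves of a tree. By \eqref{lower} it has non-negative degree on the other components. So every tree has degree greater than $c_{\max}$.

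In case (1), we first claim that at any point $p$ of a normalized component,
\begin{equation}\label{sf}
\ord_pf_i\ge c_i-c^+(p).
\end{equation}
Let $s>0$ be the minimum of $\ord_pf_i/(c_i-c^+(p))$ over those $i$ with $c_i>c^+(p)$, and assume it is finite. As $z\to0$, the arc $z^{-s}\cdot u_\eta(z)$ tends to a non-fixed point of $M$. For each nonzero coordinate of this point, $s(c_i-c^+(p))=\ord_pf_i$ is an integer. So the point is fixed by $\exp(2\pi\sqrt{-1}s)$. Hence $s$ is an integer, and $s\ge1$. This proves \eqref{sf}.

Let $T$ be a tree with root component $E$, and let $T_1,\dots,T_m$ be the trees attached to $E$, at points $p_1,\dots,p_m$. Choose $f_i$ of maximal weight among those nonzero at the root. Then
$$\en(T)=\deg(L\otimes\omega^{c_i})=\sum_{p\in E}\ord_p(f_i|_E)+\sum_j\bigl(\en(T_j)+c^+(p_j)-c_i\bigr).$$
If $m=0$, this is positive by Lemma \ref{cri}. If $m>0$, it is at least $\sum_j\en(T_j)$ by \eqref{sf}, and we conclude by induction.
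\end{proof}

\section{Projectivity of the moduli}

In this section $X$ is positive and $\iota(X)>1$, with $\iota(X)>2$ when $(g,n)=(0,0)$. We know that $\cF=\cF_{g,n}(X,d)$ is proper, and we construct an ample line bundle on it.

A \emph{test variety} for a proper DM stack is a normal connected variety finite over it. A line bundle is ample, in the sense that a power descends to an ample bundle on the coarse space, if it is ample on finitely many test varieties that cover the stack. We freely replace test varieties by finite covers, and we often write line bundles additively. We use the following fact:
\begin{enumerate}
\item[($*$)] If $\theta$ is semiample on $S$, and $\Delta$ is ample on the fibers of the morphism defined by $\theta$, then $b\theta+\Delta$ is ample for all large $b$.
\end{enumerate}

\subsection{Contracting the trees}

\begin{lemm}\label{nopole}
Let $T$ be a tree in a stable field, attached at $p$ to a component $E$. Then for every $j$,
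$$\ord_p(f_j|_E)+\deg L|_T-c_j>0 .$$
\end{lemm}

\begin{proof}
We normalize $E$. Let $m_i=\ord_p(f_i|_E)$ and $\chi(s)=\min_i(m_is-c_i)$ for $s>0$. It suffices to treat an index $j$ with $m_js-c_j=\chi(s)$ on an interval $[1,1+\epsilon]$.

Near $p$, the family $t^{-1}\cdot\xi|_E$ is $[t^{-c_i}z^{m_i}\cdot(\text{unit})]_i$. Apply the construction of Proposition \ref{exist} to the constant model. Over $p$ it inserts a chain with one component for each corner of $\chi$. The degree of $L$ on that component is the drop in the slope of $\chi$, so the component is stable. To the end of the chain we glue the stable extension of $t^{-1}\cdot T$. The central fiber of the resulting family lifts to $X$.

Let $T'$ be the union of the limit of $T$ with the components belonging to the corners $s>1$. The final slope of $\chi$ is zero, so $T'$ is a tree of degree $\deg L|_T+m_j$. The section $f_j$ is nonzero at its root. The lemma follows from $\en(T')>0$.
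\end{proof}

Consider a family of stable fields, and a morphism $q:C\to C'$ of families of pointed nodal curves that contracts trees. Put $L'=\det Rq_*L$, and let $\omega'$ be the log canonical bundle of $C'$. On a fiber, $L'=L|_{C'}(\sum_T\deg(L|_T)\,p_T)$, where $p_T$ is the image of the contracted tree $T$. So $f_i$ becomes a rational section $f_i'$ of $L'\otimes\omega'^{c_i}$, whose order at $p_T$ is the number in Lemma \ref{nopole}.

Thus the $f_i'$ are regular on every fiber, and their common zeros are exactly the points $p_T$. Over a test variety they are regular on $C'$. Indeed, $C'$ is normal near the $p_T$, and a polar divisor would dominate the base.

We call $(C',L',f')$ the \emph{contracted field}. It determines the points $p_T$, the values at the roots of the trees, and the degrees
\begin{equation}\label{degT}
\deg L|_T=\min_i\,(\ord_{p_T}f_i'+c_i).
\end{equation}

\subsection{The moduli of trees}

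Take a tree of degree $a$; by positivity $a\ge1$. Contract all but its root component, and choose a coordinate $z$ with pole at the root. The $f_i'$ become polynomials $P_i(z)$ of degree at most $a-c_i$. The coefficients $x_i$ of $z^{a-c_i}$ are the coordinates of the value at the root. We have
\begin{equation}\label{notmono}
(P_i)_i\ne\bigl(x_i(z-p)^{a-c_i}\bigr)_i\quad\text{for every }p\in\CC.
\end{equation}
Otherwise $p$ would be the only possible node on the root component, and the field on that component would be invariant under the scalings centered at $p$. By \eqref{degT} and \eqref{notmono}, every proper subtree has degree less than $a$.

In the smooth stack of pointed nodal curves with a line bundle, consider the boundary divisor of nodes that cut off an unmarked genus zero subcurve of degree $b$. Let $\delta_b$ be the pullback of its line bundle to $\cF$. On $\cF_{0,1}(X,a)$, let $\psi$ be the cotangent line of the coarse curve at the root, and let $\ev$ be the value at the root.

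\begin{prop}\label{trees}
There are positive integers $\epsilon_1,\epsilon_2,\dots$ such that, for every $a$,
$$\Psi_a=\epsilon_a\psi-\sum_{b<a}\epsilon_b\delta_b$$
is ample on the fibers of $\ev:\cF_{0,1}(X,a)\to M$.
\end{prop}

We first record what the proposition gives in the degrees for which it is known.

\begin{lemm}\label{fiber}
Let $S$ be a test variety for $\cF$. Suppose that $q$ contracts exactly the trees of degree at most $a_0$, and that Proposition \ref{trees} holds for $a\le a_0$. If the contracted field is constant over $S$, then $-\sum_{b\le a_0}\epsilon_b\delta_b$ is ample on $S$.
\end{lemm}

\begin{proof}
The family consists of a constant curve, with families of trees $T_j$ attached at constant points. Their degrees $a_j$ and their values at the roots are constant. So $S$ is finite over a product of fibers of $\ev$. The node at which $T_j$ is attached contributes the two cotangent lines at that node to $-\delta_{a_j}$, and one of them is trivial. Hence the bundle in question is the pullback of $\sum_j\Psi_{a_j}$.
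\end{proof}

\begin{proof}[Proof of Proposition \ref{trees}]
We use induction on $a$. Let $S$ be a test variety for $\ev^{-1}(x)$, and fix coordinates $(x_i)$ of $x$. Locally on $S$, choose $z$ and scale the $P_i$ so that their top coefficients are the $x_i$. Fix $j$ with $x_j\neq0$. By positivity, $P_j$ has degree $a-c_j>0$, so we may translate $z$ to make the sum of its roots zero. This determines $z$ up to scale. The coefficient of $z^{a-c_i-m}$ in $P_i$ is then a global section of $\psi^m$.

By \eqref{notmono}, these sections with $m\ge1$ have no common zero. They define a morphism from $S$ to a weighted projective stack, under which $\sO(1)$ pulls back to $\psi$. On a finite cover of each fiber, the contracted field is constant. By Lemma \ref{fiber} with $a_0=a-1$ and by ($*$), $\Psi_a$ is ample on $\ev^{-1}(x)$ for all large $\epsilon_a$.

The set of $x\in M$ for which a given $\epsilon_a$ works is open. It grows with $\epsilon_a$, since $\psi$ is nef on the fibers of $\ev$. So one value of $\epsilon_a$ works for all $x$.
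\end{proof}

\subsection{The moduli of cores}

Suppose $2g-2+n\ge0$. On the stack of pointed nodal curves without trees, we fix a semiample line bundle $\Lambda$ such that $\omega\otimes\Lambda$ is semiample on the universal curve. If $2g-2+n>0$, we pull back a sufficiently ample bundle from $\overline{\mathcal M}_{g,n}$. In type $(0,2)$, $\omega$ is trivial and we take $\Lambda$ trivial. In type $(1,0)$, $\omega$ is pulled back from the Hodge line bundle, which we take as $\Lambda$.

For $d'>0$, let $Q$ be the stack of stable quasimaps to $\PP^s$ of type $(g,n)$ and degree $d'$. It parametrizes curves without trees, with a line bundle $H$ of degree $d'$ and sections $h_0,\dots,h_s$. The common zeros of the sections are finitely many ordinary points, and $H$ is positive on the components where $\omega$ has degree zero. By \cite[Theorem 1]{MOP}, $Q$ is a proper DM stack.

We need an explicit ample bundle on $Q$. We make no claim of novelty for the projectivity of $Q$; see \cite{Coo} for genus one.

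\begin{lemm}\label{Q}
For $k>d'$, the Deligne pairing $\theta=\langle H,H\otimes(\omega\otimes\Lambda)^k\rangle$ is ample on $Q$.
\end{lemm}

\begin{proof}
We show that $\theta$ is $\QQ$-linearly equivalent to an effective Weil divisor on every test variety $S$, and that it has positive degree when $S$ is a curve. The divisor is then nonzero whenever $\dim S>0$. Induction on dimension and the Nakai-Moishezon criterion \cite[Theorem 3.11]{Ko} give the lemma.

The pairing is additive when we cut along the nodes of the generic fiber. So consider one piece $\pi:C\to S$ with smooth generic fiber, and let $\Sigma$ be its markings. Let $h$ be a general linear combination of the $h_j$. After removing a subset of codimension two from $S$, the section $h$ vanishes at no node. After a finite cover,
$$\operatorname{div}h=\sum m_i\Gamma_i+\pi^*V,$$
where $V$ is effective and the $\Gamma_i$ are distinct sections other than the markings. By adjunction, $\Gamma_i^*\Gamma_i=\Gamma_i^*(\Sigma-\omega)$. The contribution of the piece to $\theta$ is therefore
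$$\deg(H\otimes\omega^k)\,V+\sum_im_i\Bigl(V+\Gamma_i^*\bigl(m_i\Sigma+\sum_{j\ne i}m_j\Gamma_j\bigr)+(k-m_i)\Gamma_i^*(\omega+\Lambda)+m_i\Lambda\Bigr).$$
Every term is effective or semiample.

Suppose $S$ is a curve and $\deg\theta=0$. Then $V=0$ on every piece, and the $\Gamma_i$ avoid each other and the special points. Moreover $\deg\Lambda=\deg\Gamma_i^*\omega=0$. So the whole curve, marked also at the $\Gamma_i$, is a family of stable curves with $\kappa_1=(\omega+\sum\Gamma_i)^2=\omega^2$. This number is zero because $\deg\Lambda=0$. Since $\kappa_1$ is ample \cite{Cor}, the family is constant after a finite cover. Then $H=\sO(\sum m_i\Gamma_i)$ is constant, and so are its sections, as $S$ is complete. This contradicts the finiteness of $S\to Q$.
\end{proof}

\subsection{Proof of projectivity}

\begin{prop}\label{proj}
The coarse moduli space of $\cF$ is projective.
\end{prop}

\begin{proof}
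In type $(0,1)$ this follows from Proposition \ref{trees}, since $M$ is projective. In the other cases we define line bundles $\theta$ and $\Delta$ on $\cF$ that satisfy the hypothesis of ($*$) on every test variety $S$.

Suppose $2g-2+n\ge0$. Contract all trees, and put $\Delta=-\sum_b\epsilon_b\delta_b$, which is a finite sum. Fix an integer $c>\max c_i$, and $m>0$ such that $\Lambda^m$ and $(\omega\otimes\Lambda)^m$ are globally generated. Let
$$H=L'^m\otimes(\omega'\otimes\Lambda)^{mc},$$
and let $\theta$ be the pairing of Lemma \ref{Q}. For each $i$, choose finitely many sections $\eta$ that generate $\omega^{m(c-c_i)}\otimes\Lambda^{mc}$ on the universal curve without trees. Over $S$, the products $(f_i')^m\eta$ are sections of $H$ whose common zeros are the points $p_T$.

A component with $\deg\omega'=0$ either contains such a point or carries a nonconstant map, so $H$ is positive on it. We obtain a morphism $S\to Q$, and $\theta$ is the pullback of an ample bundle. On a finite cover of a fiber, the curve $C'$ and the ratios $(f_i'/f_j')^m$ are constant. So the contracted field is constant, and $\Delta$ is ample there by Lemma \ref{fiber}.

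Suppose $(g,n)=(0,0)$. Contract the trees of degree less than $d/2$, and put $\Delta=-\sum_{b\le d/2}\epsilon_b\delta_b$. Degrees strictly decrease on passing to subtrees, so a fiber of $C'$ is either a line or two lines of degree $d/2$ each. Hence $L'^2\otimes\omega'^d$ is the pullback of a line bundle $\theta$ on $\cF$.

If all fibers of $C'$ over $S$ are reducible, then $S$ parametrizes pairs of trees of degree $d/2$. In this case $\theta=\ev^*\sO(2)$ and $\Delta$ is the sum of the two bundles $\Psi_{d/2}$. So Proposition \ref{trees} applies.

Otherwise, \'etale locally on $S$, contract one line in each reducible fiber. We obtain binary forms $f_i'$ of degrees $d-2c_i$. At every point $p$,
$$\min_i(\ord_pf_i'+c_i)\le d/2 .$$
At a common zero this is \eqref{degT}, and equality holds only at the image of a tree of degree $d/2$. At any other point, some $f_i'$ is nonzero, so $c_i\le d/2$. If $c_i=d/2$, then $f_i'$ has no zero, so no tree was contracted, and the field is unstable by Lemma \ref{cri}. So the inequality is strict there.

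By the Hilbert-Mumford criterion, the tuple $(f_i')$ is semistable for $SL_2$, and it is stable exactly when the fiber of $C'$ is irreducible. The invariants of even degree give sections of powers of $\theta$. They are independent of the local choices, since these agree on a dense open set, and they have no common zero. So $\theta$ is pulled back from an ample bundle on the GIT quotient. Over a stable orbit, $\Delta$ is ample by Lemma \ref{fiber}. Over any other point of the quotient all fibers of $C'$ are reducible, and $\Delta$ is ample by the previous case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{val}(1) and Propositions \ref{bounded} and \ref{proj} show that (3) implies (2), and they give the statement on type $(0,0)$. Clearly (2) implies (1). By Theorem \ref{val}(2) and Proposition \ref{unbounded}, (1) implies (3). The semi-free case is Proposition \ref{pos}(1).
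\end{proof}

\section{Master spaces}

\subsection{Proof of Corollary \ref{msp}}

Let $F_1,\dots,F_r$ be forms of degrees $2\le d_1\le\dots\le d_r$ that define a smooth complete intersection. Its master space $X$ is the toric stack whose fields consist of line bundles $\sL,\sN$ and sections
$$\varphi_i\in H^0(\sL),\quad\rho_j\in H^0(\sL^{-d_j}\otimes\omega),\quad\nu_1\in H^0(\sL\otimes\sN),\quad\nu_2\in H^0(\sN),$$
such that $(\varphi,\nu_1)$, $(\rho,\nu_2)$ and $(\nu_1,\nu_2)$ vanish nowhere. It is a GIT quotient polarized by $\sL\otimes\sN^2$. The function $W=\sum\rho_jF_j(\varphi)$ has critical locus
$$Z=(\rho=F=0)\cup(\varphi=0).$$

The functions $\rho_j\varphi^I$ with $|I|=d_j$ have weight one. They define a proper morphism from $X$ to an affine space, with zero fiber $X_0=(\rho=0)\cup(\varphi=0)$. Put
$$\bar X=\bigl[\bigl(X\times\Ao-X_0\times\{0\}\bigr)/\gm\bigr],\qquad s\cdot(x,w)=(s^5\cdot x,sw),$$
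and let the R-charge act on the first factor. This stack is proper over a weighted projective stack, and it contains $X$ as $(w\ne0)$. It is a target, embedded by a power of $\sL\otimes\sN^2$ twisted by a large multiple of the divisor $(w=0)$.

The points of $(w=0)$ and of $(\rho=0)$ are fixed. For $x\in X-X_0$, the coordinate $w$ has order $\tau/5$ along the arc $z^{-\tau}\cdot x$. So such an arc lifts only if $\tau\ge5$.

The remaining orbits lie in $(\varphi=0)=\PP(d_1,\dots,d_r,1)$, where $\sL=\sN^{-1}$. At a fixed point with $\rho_j\ne0$, the tangent weights are $1-d_i/d_j$ and $-1/d_j$. By Lemma \ref{smooth},
$$\iota(Z)=\frac{d_1}{\max\{1,d_r-d_1\}},\qquad\iota(\bar X)\ge\min\{5,\iota(Z)\}.$$
If $d_r\ge2d_1$, then Theorem \ref{val}(2) applies to $Z$.

Suppose $d_r<2d_1$, so that $\iota(\bar X)>1$. We check Proposition \ref{pos}(2) for $Z$, measuring degrees and weights by $\sL\otimes\sN^2$. Then $c_{\max}=1/d_1$. An irreducible tree in $(\rho=0)$ has degree at least $1$. On an irreducible tree in $(\varphi=0)$, one of the nonzero sections among $\nu_2$ and the $\rho_j$ vanishes at an ordinary point, since otherwise $u_{dz}$ would be constant. So $\deg\sN\ge\min\{1,2/d_r\}>1/d_1$. Thus $Z$ is positive, which proves (2).

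For the quintic we have $\iota(\bar X)=5$. At a non-fixed point, either some $\rho\varphi_i^5$ or $\rho\nu_1^5/\nu_2^5$ is a nonzero function of weight one. So the action is semi-free. By Theorem \ref{main}, every $\cF_{g,n}(\bar X,d)$ has projective coarse moduli space. The stack $\cW\lggd$ is locally closed in one of them, and $\cW^-\lggd$ is closed in it. This proves (1). \qed

\subsection{Examples}

\begin{exam}\label{ex-prod}
Semi-freeness and the condition $\iota>2$ are preserved by products. So our theorems apply to a product of two quintic master spaces, whose critical locus contains $\PP(5,1)^2$. A coarse field with values in $\PP(5,1)^2$ is a pair of meromorphic differentials.

Consider the trees $(z\,dz,0)$ and $(0,z\,dz)$, and the three-pointed line mapped to $(\infty,\infty)$. All three are stable. The degrees of $\sN_1^{5a}\otimes\sN_2^{5b}\otimes\omega^A$ on them are $2a-A$, $2b-A$ and $A-a-b$, which cannot all be positive. Every $\Omega$-stability requires one bundle of this form to be positive on all stable objects. Hence our stability is not an $\Omega$-stability, in any GIT presentation.
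\end{exam}

\begin{exam}\label{ex-unb}
Let $X=\PP(3,1)^2$, with $\rho_i\in H^0(\sN_i^3\otimes\omega^2)$ and $\nu_i\in H^0(\sN_i)$. Then $\iota(X)=3/2$, and a coarse field is a pair of quadratic differentials.

Let $T_1$ have a root component carrying $(\infty,z(dz/z)^2)$, with the root at $z=\infty$. At $z=0$ attach a leaf carrying $(w\,dw^2,0)$, along its point $w=\infty$. This is a tree, with $\mu_3$-structure only at the root, on which $(\sN_1^3,\sN_2^3)$ has degrees $(3,1)$. Exchanging the factors gives a tree $T_2$ with degrees $(1,3)$.

As in Proposition \ref{unbounded}, attach $m$ copies of each to a one-pointed line mapped to $(\infty,\infty)$. The result has degrees $(2,2)$ for every $m$. So the moduli is not of finite type, even when the degrees of all line bundles are fixed.
\end{exam}

\begin{exam}\label{ex-00}
Let $X=\PP(2,1,1)$, with $\rho\in H^0(\sN^2\otimes\omega)$ and $\nu_1,\nu_2\in H^0(\sN)$. The action is semi-free and $\iota(X)=2$. Irreducible trees have $\deg\sN\ge1$, so all trees have $\deg\sN>1/2$ by the proof of Proposition \ref{pos}(2). A stable field of type $(0,0)$ with $\deg\sN=1$ therefore has irreducible domain.

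Stability then means that $\nu_1$ and $\nu_2$ are linearly independent. They identify the curve with $\PP^1$, and $\rho$ is an arbitrary constant. So the moduli space is $\Ao$, which is not proper.
\end{exam}

\end{document}
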